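\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that the affine and projective groups are maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Simon proved that $AGL_n(\Q)$ for $2\le n\le\omega$ and
$PGL_n(\Q)$ for $3\le n\le\omega$ are maximal among the proper closed
subgroups of $S_\omega$. We give a short proof of both statements. It uses
only linear algebra, and in particular avoids the classification of Jordan
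groups.
\end{abstract}

\maketitle

Let $S_\omega$ be the symmetric group of a countably infinite set, with the
topology of pointwise convergence. Its closed subgroups are the automorphism
groups of structures on that set. Its dense subgroups are the \emph{highly
transitive} ones, those that are $k$-transitive for all $k$. A proper closed
subgroup is \emph{maximal-closed} if every strictly larger subgroup is dense.
Bodirsky and Macpherson \cite{BM} asked for countable examples. Kaplan and
Simon \cite{KS} supplied them by proving that $AGL_n(\Q)$ for
$2\le n\le\omega$ and $PGL_n(\Q)$ for $3\le n\le\omega$ are maximal-closed;
these groups are countable when $n$ is finite.

Their proof rests on the classification of infinite primitive Jordan groups
by Adeleke and Macpherson \cite{AM}. They show that a proper overgroup is
3-transitive, and then exclude one by one the four kinds of invariant
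structure that the classification allows.

The projective statement also follows from earlier work of Bogomolov and
Rovinsky \cite{BR}, who treat all infinite projective spaces of dimension at
least two over a field; the finite analogue is due to Kantor and McDonough
\cite{KM}. Bogomolov and Rovinsky do not use the classification. Their
argument is an analysis of configurations in several cases, and it depends on
exchanging two arbitrary points off a hyperplane while fixing the hyperplane
pointwise. An affine map can do this only when the midpoint of the two points
is on the hyperplane. We know of no earlier proof of the affine statement
that avoids the classification.

Here we prove both statements by one direct argument. Suppose that an
overgroup $G$ is $k$-transitive but not $(k+1)$-transitive. For each set of
$k$ points, intersect all $G$-images of hyperplanes that contain it. Three
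short steps show that these intersections are the blocks of a Steiner system.
Maps fixing a hyperplane then force $k=2$, and the blocks turn out to be the
lines. Thus $G$ consists of collineations. No separate proof of
3-transitivity is needed, and separation relations, $D$-relations and limits
of Steiner systems never appear.

Several ingredients come from earlier work. Combining two overlapping Jordan
sets, as in Lemma~\ref{lem:orbit}, is classical (see \cite{BMMN}), and
statements close to that lemma occur in \cite[\S3]{BR} and
\cite[\S1.4]{KS}. Testing the exchange property on a single tuple, and
applying involutions to a chain of sets, are ideas from \cite[\S1.4]{KS}.
Lemma~\ref{lem:two} condenses the argument of \cite[\S1.3]{KS}, and the
homologies of Section~\ref{sec:PGL} are used similarly in \cite[\S3]{BR}. What
we add is the direct construction of the Steiner system, for which the key is
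the reflection argument of Lemma~\ref{lem:cross}. No result of these papers is
assumed.

\section{$AGL_n(\Q)$ is maximal-closed}\label{sec:AGL}

\begin{defn}
For $n\le\omega$, we write $AGL_n(\Q)$ for the group of invertible affine
transformations of the $\Q$-vector space of dimension $n$, acting on the
points of that space.
\end{defn}

\begin{thm}[Kaplan--Simon]\label{thm:affine}
If $2\le n\le\omega$, then $AGL_n(\Q)$ is maximal-closed in $S_\omega$.
\end{thm}

Fix such an $n$, let $\Omega$ be the vector space, and put
$\Gamma=AGL_n(\Q)$. Lines and hyperplanes are affine. A \emph{$k$-set} is a
set of $k$ points, and $G_{(A)}$ denotes the pointwise stabilizer of $A$ in a
group $G$.

Let $H$ be a hyperplane, the zero set of an affine function $\varphi$. For
$x,y\notin H$ define
\begin{equation}\label{eq:sigma}
\sigma_{x,y}(v)=v+\frac{\varphi(v)}{\varphi(x)}\,(y-x).
\end{equation}
This map fixes $H$ pointwise, sends $x$ to $y$, and multiplies $\varphi$ by
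$\varphi(y)/\varphi(x)$. Its inverse is $\sigma_{y,x}$, so it lies in
$\Gamma$. If $\varphi(y)=-\varphi(x)$, then $\sigma_{y,x}=\sigma_{x,y}$, so it
is an involution.

\begin{lem}\label{lem:geometry}\leavevmode
\begin{enumerate}
\item $\Gamma$ is 2-transitive.
\item Given a line $L$ and finitely many points off $L$, there is a
hyperplane containing $L$ and none of these points.
\item If $A$ is a line or a hyperplane, then $\Gamma_{(A)}$ is transitive on
$\Omega\setminus A$.
\item If $H,H'$ are distinct hyperplanes that meet, then every $z\notin H$ is
sent into $H'$ by an involution in $\Gamma_{(H)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), note that the space of affine functions vanishing
on $L$ is not a finite union of proper subspaces, since the field is
infinite. Part (3) follows from (2) and \eqref{eq:sigma}. For (4), let
$\varphi$ define $H$. It is not constant on $H'$, so some $y\in H'$ has
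$\varphi(y)=-\varphi(z)$. Take $\sigma_{z,y}$.
\end{proof}

We also need the fundamental theorem of affine geometry
(see \cite[Chapter~3]{BeR}). We recall its standard proof over $\Q$, which
works equally for $n=\omega$.

\begin{fact}\label{fact:fundamental}
A permutation $g$ of $\Omega$ that permutes the lines belongs to $\Gamma$.
\end{fact}

\begin{proof}
We may assume $g(0)=0$. Since $g$ permutes the lines, it permutes the planes,
and hence preserves parallelism and parallelograms. So $g(u+v)=g(u)+g(v)$ for
independent $u,v$. If $u,v$ are nonzero and dependent, take $w$ outside their
span; then
\[
g(u+v)+g(w)=g(u+v+w)=g(u)+g(v+w)=g(u)+g(v)+g(w).
\]
Thus $g$ is additive, and therefore $\Q$-linear.
\end{proof}

\begin{assumption}\label{asm:G}
From now on $G$ is a group of permutations of $\Omega$ that contains $\Gamma$
and is not highly transitive. Let $k\ge2$ be the largest integer for which $G$
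is $k$-transitive.
\end{assumption}

Our aim is to show that $G$ permutes the lines.

\subsection{Walls and blocks}\label{sub:walls}

\begin{defn}
A \emph{wall} is the image of a hyperplane under an element of $G$. For a
$k$-set $S$, the \emph{block} $[S]$ is the intersection of all walls
containing $S$.
\end{defn}

By $k$-transitivity, every $k$-set lies in a wall. The following are immediate
from the definition and Lemma~\ref{lem:geometry}; here $S,S'$ are $k$-sets.
\begin{itemize}
\item[(a)] $g[S]=[gS]$ for $g\in G$. Hence $G$ permutes the blocks
transitively.
\item[(b)] If $S'\subseteq[S]$, then $[S']\subseteq[S]$.
\item[(c)] If $S$ lies in a line $L$, then $[S]\subseteq L$.
\item[(d)] If $P$ is a wall, then $\Omega\setminus P$ is infinite and
$G_{(P)}$ is transitive on it.
\end{itemize}

\begin{lem}\label{lem:orbit}
For every $k$-set $S$, the group $G_{(S)}$ is transitive on
$\Omega\setminus[S]$.
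\end{lem}

\begin{proof}
We may assume that $S$ lies in a line $L$. The points off $L$ are all in one
orbit of $G_{(S)}$, so it suffices to move a given $y\in L\setminus[S]$ off
$L$ while fixing $S$. Choose a wall $P\supseteq S$ with $y\notin P$. If $P$
omits a point off $L$, we are done by (d).

Otherwise $P\supseteq\Omega\setminus L$. Take $\gamma\in\Gamma$ with
$\gamma y=y$ and $\gamma L\ne L$. Then $y\notin\gamma P$, and
\[
\gamma P\supseteq\Omega\setminus\gamma L\supseteq L\setminus\{y\}\supseteq S.
\]
The wall $\gamma P$ omits infinitely many points, and only one of them is on
$L$. So we can use it in place of $P$.
\end{proof}

Call two sets \emph{nested} if one of them contains the other.

\begin{lem}\label{lem:cross}
There are two walls that have at least $k-1$ common points and are not nested.
\end{lem}

\begin{proof}
Suppose not. Then the walls through a fixed $(k-1)$-set form a chain. This
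chain covers $\Omega$, since every $k$-set lies in a wall. Hence every finite
set lies in a wall.

Take distinct hyperplanes $H,H'$ that meet, and a wall $P$ containing $k-1$
points of $H\setminus H'$ and $k-1$ points of $H'\setminus H$. Then $P$ and
$H$ are nested and $P\not\subseteq H$, so $P\supseteq H$. Likewise
$P\supseteq H'$.

Let $z\notin P$. By Lemma~\ref{lem:geometry}(4), there is an involution
$\sigma\in\Gamma_{(H)}$ with $\sigma z\in H'$. The walls $P$ and $\sigma P$
both contain $H$, so they are nested. As $\sigma$ interchanges them, they are
equal. But $z\notin P$ and $\sigma z\in P$, a contradiction.
\end{proof}

\subsection{The blocks form a Steiner system}\label{sub:steiner}

\begin{prop}\label{prop:steiner}
Every block $B$ has more than $k$ points, and $[S']=B$ for every $k$-set
$S'\subseteq B$.
\end{prop}

\begin{proof}
Write $B=[S]$. If $B=S$, then Lemma~\ref{lem:orbit} makes $G$
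$(k+1)$-transitive. So $|B|>k$.

Call a triple $(T,x,y)$ \emph{free} if $T$ is a $(k-1)$-set, $x\notin T$, and
$y\notin[T\cup\{x\}]$. By $k$-transitivity and Lemma~\ref{lem:orbit}, the free
triples form a single $G$-orbit. Let $P,Q$ be the walls given by
Lemma~\ref{lem:cross}. If $T\subseteq P\cap Q$ is a $(k-1)$-set,
$x\in P\setminus Q$ and $y\in Q\setminus P$, then both $(T,x,y)$ and $(T,y,x)$
are free. It follows that interchanging the last two entries of \emph{any}
free triple gives a free triple.

Thus, for every $(k-1)$-set $T$ and all distinct $x,y\notin T$, we have
$y\in[T\cup\{x\}]$ if and only if $x\in[T\cup\{y\}]$. When this happens the
two blocks are equal, by (b). In other words, exchanging a point of a $k$-set
for a new point of its block does not change the block. Finitely many such
exchanges lead from $S$ to $S'$.
\end{proof}

Together with (a) and (c), the proposition gives two rules for a block $B$.
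\begin{itemize}
\item[(R1)] If $g\in G$ maps some $k$ points of $B$ into $B$, then $gB=B$.
\item[(R2)] If a line contains $k$ points of $B$, then it contains $B$.
\end{itemize}

\subsection{The blocks are the lines}\label{sub:lines}

\begin{lem}\label{lem:two}
We have $k=2$.
\end{lem}

\begin{proof}
Suppose $k\ge3$. Let $T$ be a $(k-1)$-subset of a line $L$, and let $B$ be a
block containing $T$ and a point off $L$. By (R2), $B\cap L=T$.

Assume that $B$ has three points off $L$. Choose a hyperplane $\varphi=0$
containing $L$ and none of the three. For two of them, say $x$ and $y$, the
ratio $\lambda=\varphi(y)/\varphi(x)$ is positive. The map
$\sigma=\sigma_{x,y}$ sends $T\cup\{x\}$ to $T\cup\{y\}$, so it preserves $B$
by (R1). Hence $B$ contains the points
\[
\sigma^i(x)=x+(1+\lambda+\dots+\lambda^{i-1})(y-x)\qquad(i\ge1).
\]
These are distinct and lie on the line $M$ through $x$ and $y$. By (R2),
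$B\subseteq M$. So the distinct lines $L$ and $M$ both contain $T$, which is
impossible as $|T|\ge2$.

Therefore $B$, and hence every block, has exactly $k+1$ points. Fix a vector
$e\ne0$, and put $l=\lfloor k/2\rfloor$ and
$A=\{ie: i\in\Z,\ |i|\le l\}$. Let $S$ be the $k$-set $A$ if $k$ is odd, and
$A\setminus\{0\}$ if $k$ is even. The map $v\mapsto-v$ preserves $S$, so it
fixes the only point of $[S]\setminus S$. That point must be $0$. Hence $k$ is
even and $[S]=A$. But translation by $e$ maps $k$ points of $A$ into $A$ and
does not preserve $A$, contrary to (R1).
\end{proof}

\begin{lem}\label{lem:lines}
The block of two distinct points is the line through them.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:two} and (c), a block $B$ lies in a line $M$. It contains
three distinct points $a,b,c$. The map $v\mapsto a+b-v$ exchanges $a$ and $b$,
and $v\mapsto a+c-v$ exchanges $a$ and $c$. By (R1) both preserve $B$, and so
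does their product, the translation by $e=b-c$. Taking $a$ as the origin, we
get $\Z e\subseteq B\subseteq M=\Q e$. For every integer $m\ge1$, the map
$v\mapsto v/m$ sends $0,me$ to $0,e$, so it preserves $B$ too. Hence $B=M$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Fact~\ref{fact:fundamental}, $\Gamma$ is the automorphism group of the
collinearity relation, so it is a proper closed subgroup of the symmetric
group of $\Omega$. If $G\ge\Gamma$ is not highly transitive, then $G$ permutes
the lines by Lemma~\ref{lem:lines} and (a). So $G=\Gamma$ by
Fact~\ref{fact:fundamental}. Every strictly larger group is therefore dense.
\end{proof}

\section{$PGL_n(\Q)$ is maximal-closed}\label{sec:PGL}

\begin{defn}
Let $V$ be a vector space over a field $F$. The points of the projective space
$P(V)$ are the subspaces $\langle v\rangle$ with $v\ne0$, and $PGL(V)$ is the
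group of permutations of $P(V)$ induced by $GL(V)$. When $F=\Q$ and
$\dim V=n\le\omega$, we write $PGL_n(\Q)$.
\end{defn}

The argument works over any infinite field. The first assertion below is the
theorem of Bogomolov and Rovinsky for such fields.

\begin{thm}\label{thm:projective}
Let $V$ be a vector space of dimension at least $3$ over an infinite field
$F$. Every group $G$ of permutations of $P(V)$ containing $PGL(V)$ either
permutes the lines or is highly transitive. Moreover, $PGL_n(\Q)$ is
maximal-closed in $S_\omega$ for $3\le n\le\omega$.
\end{thm}

\begin{proof}
Now put $\Omega=P(V)$ and $\Gamma=PGL(V)$; lines and hyperplanes are
projective. Let $G$ and $k$ be as in Assumption~\ref{asm:G}.

\smallskip
\emph{Step 1: the Steiner system.} Read \eqref{eq:sigma} with $\varphi$ a
linear functional on $V$ and $x,y$ vectors outside its kernel. It then defines
an element of $GL(V)$, and Lemma~\ref{lem:geometry} holds with the same proof,
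using linear functionals in place of affine functions.
Subsections~\ref{sub:walls} and~\ref{sub:steiner} use only that lemma and
the following evident facts: lines and hyperplanes are infinite; two distinct
lines share at most one point; some two distinct hyperplanes meet; and
$H\setminus H'$ is infinite for distinct hyperplanes $H,H'$. So
Proposition~\ref{prop:steiner}, (R1) and (R2) hold here as well.

\smallskip
\emph{Step 2: the blocks are the lines.} Let $T$ be a $(k-1)$-subset of a line
$L$, and let $B$ be a block containing $T$ and a point off $L$. Then
$B\cap L=T$ by (R2), so $B$ has two distinct points
$\langle u\rangle,\langle w\rangle$ off $L$. Let $M$ be the line through them.
Choose a hyperplane $H\supseteq L$ containing neither, say $\varphi=0$, and
scale so that $\varphi(u)=\varphi(w)=1$.

For $c\in F^\times$, the homology $\sigma_{u,cu}$ fixes every point of
$T\cup\{\langle u\rangle\}$, so it preserves $B$. It sends $\langle w\rangle$
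to $\langle w+(c-1)u\rangle$. Hence $B$ contains all of $M$, except possibly
the point $\langle w-u\rangle$ where $M$ meets $H$. By (R2), $B\subseteq M$.
Thus $T\subseteq M\cap H$, which forces $k=2$ and $T=M\cap H$. So $B=M$. Since
$\Gamma$ is 2-transitive, the block of any two points is the line through
them, and $G$ permutes the lines. This proves the first assertion.

\smallskip
\emph{Step 3: the field $\Q$.} Let $F=\Q$, and let $g$ be a permutation of
$\Omega$ that permutes the lines. We recall why $g\in\Gamma$. The map $g$
permutes the hyperplanes, which are the maximal proper subspaces. After
composing with an element of $\Gamma$, we may assume that it preserves a
hyperplane $H$. By Fact~\ref{fact:fundamental}, $g$ is affine on the affine
space $\Omega\setminus H$, so it agrees there with an element of $\Gamma$.
Composing again, we may assume that $g$ fixes $\Omega\setminus H$ pointwise.
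It then preserves every line not contained in $H$, and fixes the point where
that line meets $H$. So $g$ is the identity.

Thus $PGL_n(\Q)$ is the automorphism group of the collinearity relation. It is
therefore closed and proper, and by the first assertion every strictly larger
group is dense.
\end{proof}

\section{Open questions}

The construction of the Steiner system works for affine spaces over any
infinite field. Subsection~\ref{sub:lines} does not: in characteristic $2$,
the group of maps that are affine over the prime field has $k=3$.

\begin{question}
Let $V$ be a vector space of dimension at least $2$ over an infinite field of
characteristic $p>0$. Suppose that a group of permutations of $V$ contains the
affine group and is not highly transitive. Must its elements be affine over
$\mathbb{F}_p$?
\end{question}

Our method gives nothing on the projective line, where hyperplanes are single
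points. In particular it does not reach the following question from
\cite{KS}.

\begin{question}
Let $F$ be an algebraically closed field that is not algebraic over its prime
field. Is every group of permutations of $F\cup\{\infty\}$ that properly
contains $P\Gamma L_2(F)$ highly transitive?
\end{question}

Halevi and Kaplan \cite{HK} have shown that every such group is 4-transitive.

\end{document}
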